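\documentclass[a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathsf T}
\newcommand{\cT}{\mathcal T}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\wt}{wt}

\title{Equiangular lines with a prescribed angle or a prescribed rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Equiangular set, relative bound, Seidel matrix, mutually unbiased bases}
\subjclass[2020]{52C35, 05B20, 05C50}

\begin{document}

\begin{abstract}
The relative bound of van Lint and Seidel on equiangular lines with angle $1/a$ in $\R^r$ is shown to be asymptotically sharp for all large odd integers $a$ and all $r\le a^2-a^{59/30}$.
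We also construct sets of quadratically many equiangular lines with angle $1/(\kappa2^t+1)$ for every fixed positive integer $\kappa$; de Caen's family is the case $\kappa=1$.
With these sets we prove that the maximum size of an equiangular set of rank exactly $r$ is $\Theta(r^2)$, which answers a question of Glazyrin and Yu up to a constant factor.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Lines through the origin of a Euclidean space are \emph{equiangular} when the angle between two of them does not depend on the pair.
Such systems are closely tied to two-graphs, strongly regular graphs, spherical designs and tight frames.
They are usually described by choosing a unit vector on each line.

\begin{defn}
An \emph{equiangular set with angle $\alpha$}, where $0\le\alpha<1$, is a finite set of unit vectors in which distinct vectors have inner product $\alpha$ or $-\alpha$.
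Its \emph{rank} is the dimension of its span.
\end{defn}

Let $M(r)$ be the largest size of an equiangular set in $\R^r$.
Gerzon's bound~\cite{LS} gives $M(r)\le r(r+1)/2$.
De Caen~\cite{dC} found $\frac29(r+1)^2$ lines with angle $1/(2^t+1)$ for $r=3\cdot2^{2t-1}-1$, and an analysis of his sets shows that $M(r)\ge\frac{32}{1089}r^2$ for all $r$~\cite{GKMS}.
So the order of $M(r)$ is known.
This paper concerns two refinements of $M(r)$: the maximum $M_\alpha(r)$ over sets in $\R^r$ with angle $\alpha$, and the maximum $M^*(r)$ over sets of rank exactly $r$.

The problem of finding $M_\alpha(r)$ was posed by Lemmens and Seidel~\cite{LS}.
Neumann proved that $M_\alpha(r)\le2r$ unless $a=1/\alpha$ is an odd integer (see~\cite{LS}), so the odd integers form the main case.
Lemmens and Seidel solved the case $a=3$.
Their conjecture for $a=5$ was settled through the work of Lin and Yu~\cite{LY}, Cao, Koolen, Lin and Yu~\cite{CKLY}, and Yoshino~\cite{Yo}.
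For general $a$, most of the progress has been in high dimensions.
Jiang, Tidor, Yao, Zhang and Zhao~\cite{JTYZZ} determined $M_{1/a}(r)$ for every odd $a$ and all sufficiently large $r$, and Balla and Buci\'c~\cite{BB} lowered the dimension that is required.
Balla~\cite{Ba} proved the universal estimate
\begin{equation}
\label{eq:balla}
M_{1/a}(r)\le\max\Bigl\{\binom{a^2-1}{2},\,2r\Bigr\}.
\end{equation}
In low dimensions there is the classical \emph{relative bound}.

\begin{thm}[\cite{vLS}]
\label{thm:relative}
If $a>1$ and $r<a^2$, then
\[
M_{1/a}(r)\le\frac{r(a^2-1)}{a^2-r}=r+\frac{r(r-1)}{a^2-r}.
\]
\end{thm}

Equality holds only for equiangular tight frames.
Several infinite families of these are known~\cite{GS,FMT,FJ}, but their parameters are subject to strong arithmetic conditions.
Recently Djaljapayan, Liao and Yu~\cite{DLY} found, for each large odd $a$, intervals of dimensions on which $M_{1/a}(r)-r$ equals $7$ or $23$.
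Our first result says that the relative bound is the asymptotic answer for \emph{every} odd $a$, in almost the whole range where it applies.
This holds even for the excess over the trivial lower bound $M_{1/a}(r)\ge r$.

\begin{thm}
\label{thm:angle}
For every $\varepsilon>0$ there is a constant $C$ such that
\[
r+(1-\varepsilon)\frac{r(r-1)}{a^2-r}\ \le\ M_{1/a}(r)\ \le\ r+\frac{r(r-1)}{a^2-r}
\]
for every odd positive integer $a$ and every integer $r$ with $Ca\le r\le a^2-a^{59/30}$.
In particular, as $a\to\infty$ through the odd integers,
\[
M_{1/a}(r)=(1+o(1))\,\frac{r(a^2-1)}{a^2-r}\qquad\text{uniformly for }1\le r\le a^2-a^{59/30}.
\]
\end{thm}

A condition such as $r\ge Ca$ is needed in the first statement, because $M_{1/a}(r)-r$ is an integer.

The function $M^*(r)$ was introduced by Glazyrin and Yu~\cite{GY}, who asked for its values.
It is not monotone: they showed that $M^*(24)<276=M^*(23)$.
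Lin and Yu~\cite{LY} computed $M^*(8)=14$ and $M^*(9)=M^*(10)=18$.
Without monotonicity, de Caen's sets do not determine the order of $M^*(r)$.
The set with angle $1/(2^t+1)$ has rank about $\frac32\cdot4^t$.
By Theorem~\ref{thm:relative}, a subset of the next set with rank $r\le4^{t+1}$ has only $O(r^{3/2})$ elements.
To our knowledge no quadratic lower bound was available for the ranks in between.
Our second result supplies one.

\begin{thm}
\label{thm:rank}
For every integer $r\ge177\cdot2^{13}$ we have $M^*(r)\ge(r/177)^2$.
Hence $M^*(r)=\Theta(r^2)$.
\end{thm}

The quadratic families known to us~\cite{dC,JW,GKMS} all have de Caen's angles $1/(2^t+1)$.
The proof of Theorem~\ref{thm:rank} rests on new families with other angles.

\begin{thm}
\label{thm:kappa}
Let $a=\kappa2^t+1$, where $\kappa$ and $t$ are positive integers and $2^t\ge4\kappa$. Then
\[
M_{1/a}(2a^2)\ge\frac{(a-1)^4}{4\kappa^3}.
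\]
Consequently, by~\eqref{eq:balla}, $M_{1/a}(r)=\Theta(a^4+r)$ for all $r\ge2a^2$, with constants depending only on $\kappa$.
\end{thm}

The paper is arranged in the following way.
Section~\ref{sec:pre} fixes the notation and lists the results that we quote.
Section~\ref{sec:glue} shows how to assemble a large Seidel matrix from small matrices with entries $0,\pm1$.
Theorem~\ref{thm:angle} is proved in Section~\ref{sec:relative}.
Theorems~\ref{thm:rank} and~\ref{thm:kappa} are proved in Section~\ref{sec:rank}, which does not depend on Sections~\ref{sec:glue} and~\ref{sec:relative}.
The last section describes what remains open.

\section{Prerequisites}
\label{sec:pre}

We write $I$ for an identity matrix, $J$ for an all-one matrix, and $[n]$ for $\{1,\dots,n\}$.
For a real symmetric matrix $A$, the notation $A\succcurlyeq0$ means that $A$ is positive semidefinite, and $\nul A$ is the dimension of its kernel.

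\begin{defn}
A \emph{Seidel matrix} is a symmetric matrix with zero diagonal whose other entries are $\pm1$.
\end{defn}

From now on the vectors of an equiangular set with angle $1/a$ are rescaled to have squared length $a$.
Their mutual inner products are then $\pm1$.
Thus a set of size $N$, rank $r$ and angle $1/a$ exists if and only if there is a Seidel matrix $S$ of order $N$ such that $aI+S\succcurlyeq0$ and $\rank(aI+S)=r$.

We use the following known results.

\begin{thm}[Wilson~\cite{Wi}]
\label{thm:wilson}
Let $\Gamma$ be a regular graph of degree $\delta\ge1$ on $K$ vertices.
For all sufficiently large $v\equiv1\pmod{K\delta}$, the edges of the complete graph on $v$ vertices can be partitioned into copies of $\Gamma$.
\end{thm}

\begin{thm}[Baker, Harman and Pintz~\cite{BHP}]
\label{thm:bhp}
For all sufficiently large $x$ there is a prime in $[x-x^{0.525},x]$.
\end{thm}

\begin{thm}[see~{\cite[Theorem~1.1]{dLG}}]
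\label{thm:partial}
As $n\to\infty$, there are at least $(\frac43-o(1))n$ pairwise orthogonal vectors in $\{\pm1\}^{4n}$.
\end{thm}

\begin{thm}[Craigen~\cite{Cr}]
\label{thm:craigen}
For every odd positive integer $n$ there is a Hadamard matrix of order $2^tn$ for some $t\le\frac23\log_2n+6$.
\end{thm}

Theorem~\ref{thm:craigen} is needed only through a well-known consequence.

\begin{prop}
\label{prop:gap}
For all sufficiently large $x$, the interval $[x-128x^{2/5},x]$ contains the order of a Hadamard matrix.
\end{prop}

\begin{proof}
The order of a Hadamard matrix can always be doubled.
So $2^tn$ is such an order for all integers $n\ge1$ and $t\ge\frac23\log_2n+6$.
Take $t=\lceil\frac25\log_2x\rceil+6$ and $n=\lfloor x/2^t\rfloor\le x^{3/5}$.
\end{proof}

\section{Gluing Seidel matrices}
\label{sec:glue}

Goethals and Seidel~\cite{GS} built Seidel matrices with two eigenvalues by attaching a Hadamard matrix to every point of a Steiner system.
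Fickus, Mixon and Tremain~\cite{FMT} developed this construction in the language of frames.
We use the same device, with the blocks of the Steiner system replaced by signed graphs.

\begin{defn}
A \emph{seed} on a finite set $B$ is a symmetric matrix indexed by $B$, with zero diagonal and with entries in $\{0,1,-1\}$.
Seeds $T_j$ on subsets $B_j$ of a finite set $P$ \emph{tile} $P$ if, for any two distinct $p,p'\in P$, there is exactly one $j$ such that $p,p'\in B_j$ and $T_j(p,p')\ne0$.
\end{defn}

Let $\{\mathbf e_p\}$ be the standard basis of $\R^P$.
A matrix acting on $\R^P\otimes\R^L$ is viewed as a $P\times P$ array of blocks of size $L\times L$.

\begin{lem}
\label{lem:glue}
Let the seeds $T_j$ on $B_j$ tile $P$.
Suppose that vectors $h_{p,j}\in\{\pm1\}^L$ are given for all $p\in B_j$, and that those with the same $p$ are pairwise orthogonal.
Let $V_j$ be the span of the vectors $\mathbf e_p\otimes h_{p,j}$, $p\in B_j$, and let $V$ be the sum of the $V_j$.
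Then the $V_j$ are pairwise orthogonal, and there is a symmetric matrix $W$ such that:
\begin{enumerate}
\item $W+I\otimes Z$ is a Seidel matrix for every Seidel matrix $Z$ of order $L$;
\item $W$ vanishes on $V^\perp$, preserves each $V_j$, and has the matrix $LT_j$ in an orthonormal basis of $V_j$.
\end{enumerate}
\end{lem}

\begin{proof}
The vectors $L^{-1/2}\,\mathbf e_p\otimes h_{p,j}$ are orthonormal. Therefore
\[
W=\sum_j\ \sum_{p,p'\in B_j}T_j(p,p')\,(\mathbf e_p\otimes h_{p,j})(\mathbf e_{p'}\otimes h_{p',j})^\T
\]
satisfies (2).
Its diagonal blocks are zero.
For $p\ne p'$ its $(p,p')$ block is $\pm h_{p,j}h_{p',j}^\T$ for a single $j$.
This gives (1).
\end{proof}

If $kI+T_j\succcurlyeq0$ for all $j$, then $kLI+W\succcurlyeq0$, and this matrix inherits the kernels of all the $kI+T_j$.
We have to choose $Z$ so that the diagonal entry $kL$ becomes a prescribed odd number while most of the kernel survives.
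We give two ways to do this.
The first allows almost $L$ seeds through each point and loses a small part of the kernel.

\begin{prop}
\label{prop:first}
Fix a positive integer $k$.
For every sufficiently large odd $a$ there is an integer $L$, with $0<a-kL=O(a^{2/5})$, that has the following property.
Suppose that a set of $v$ points is tiled by seeds $T_j$ on $B_j$, that $kI+T_j\succcurlyeq0$ for all $j$, and that each point lies in $B_j$ for at most $L-1$ indices $j$.
Then there is an equiangular set with angle $1/a$, of size $vL$, and of rank at most
\[
vL-\sum_j\nul(kI+T_j)+O(va^{9/10}).
\]
The implied constants depend only on $k$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:gap} there is a Hadamard matrix whose order $L$ satisfies $0<a-kL=O(a^{2/5})$.
Since $L$ is even, we can write $a-kL=2g-1$ with an integer $g\ge1$.
Normalize the Hadamard matrix so that it has an all-one row, and take the vectors $h_{p,j}$ of Lemma~\ref{lem:glue} from its other $L-1$ rows.

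Choose a prime $\ell\ge\sqrt L$ with $\ell=O(\sqrt L)$, and identify $[L]$ with a subset of the plane $\F_\ell^2$.
For large $a$ we have $g\le\ell$, so we can select $g$ parallel classes of lines.
For $s\in[g]$ and $x,y\in[L]$, let $Q_s(x,y)=1$ if some line of the $s$-th class contains both $x$ and $y$, and let $Q_s(x,y)=0$ otherwise.
Then $Q_s$ is a direct sum of at most $\ell$ all-one matrices.
So $Q=Q_1+\dots+Q_g$ is positive semidefinite, of rank at most $g\ell=O(a^{9/10})$.
It has $g$ on the diagonal and $0$ or $1$ elsewhere. Hence
\[
Z=2Q-J-(2g-1)I
\]
is a Seidel matrix. For $S=W+I\otimes Z$ we have
\begin{equation}
\label{eq:split}
aI+S=(kLI+W-I\otimes J)+2\,I\otimes Q.
\end{equation}

The matrix $I\otimes J$ vanishes on $V$, because every $h_{p,j}$ has sum zero.
Thus the first summand of~\eqref{eq:split} acts on $V_j$ as $L(kI+T_j)$.
On $V^\perp$ it acts as $kLI-I\otimes J$, which is positive semidefinite.
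So the first summand is positive semidefinite, with nullity at least $\sum_j\nul(kI+T_j)$.
The second summand is positive semidefinite of rank $O(va^{9/10})$.
\end{proof}

The second way allows fewer seeds through each point, but keeps the whole kernel.
The idea of adjusting the angle by placing regular graphs inside repeated blocks also appears in~\cite{DLY}.

\begin{prop}
\label{prop:second}
Fix a positive integer $k$.
There is $c>0$ such that for every sufficiently large odd $a$ there is an integer $L$, with $0<a-kL<8k$, that has the following property.
Suppose that a set $P$ of at most $cL$ points is tiled by nonzero seeds $T_j$ on $B_j$, that no $T_j$ has a zero row, and that $kI+T_j\succcurlyeq0$ for all $j$.
Then there is a Seidel matrix $S$, indexed by $P\times[L]$, such that $aI+S\succcurlyeq0$.
Moreover, the kernel of $aI+S$ contains pairwise orthogonal subspaces of dimensions $\nul(kI+T_j)$, supported on the respective sets $B_j\times[L]$.
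\end{prop}

\begin{proof}
Let $\tau$ be the remainder of $a$ modulo $8k$.
Then $\tau$ is odd, and $L=(a-\tau)/k$ is a multiple of $8$.
As $4k$ and $4k+1$ are coprime, we can write $L/8=4kx+(4k+1)y$ with integers $x$ and $y$ that both equal $\frac{L}{8(8k+1)}+O(1)$.
Partition $[L]$ into $4x$ cells of size $8k$ and $4y$ cells of size $8k+2$.

On a cell of size $\sigma$, take a regular graph of degree $(\sigma-1+\tau)/2$.
Such a graph exists, since $\sigma$ is even and the degree is an integer not exceeding $\sigma-1$.
For distinct $u,u'$ in this cell, put $Z(u,u')=-1$ if they are adjacent and $Z(u,u')=1$ if they are not.
Next fix $z\in\{\pm1\}^L$ with sum zero on every cell, and put $Z(u,u')=z_uz_{u'}$ for $u,u'$ in different cells.
The resulting Seidel matrix satisfies $Zh=-\tau h$ for every vector $h$ that is constant on each cell.

Apply Theorem~\ref{thm:partial} in lengths $4x$ and $4y$, concatenate the vectors in pairs, and repeat each coordinate over the corresponding cell.
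For large $a$ this gives $\min\{x,y\}\ge cL$ pairwise orthogonal vectors in $\{\pm1\}^L$ that are constant on cells, where $c>0$ depends only on $k$.
Since no seed has a zero row, each point lies in fewer than $|P|\le cL$ of the sets $B_j$.
So we may take the $h_{p,j}$ of Lemma~\ref{lem:glue} from these vectors.

Let $S=W+I\otimes Z$.
On $V_j$ the matrix $aI+S$ acts as $(a-\tau)I+LT_j=L(kI+T_j)$.
On $V^\perp$ it acts as $aI+I\otimes Z$, which is positive definite because the eigenvalues of $Z$ are at least $1-L>-a$.
As $V_j$ is supported on $B_j\times[L]$, both assertions follow.
\end{proof}

\section{The relative bound}
\label{sec:relative}

In this section we prove Theorem~\ref{thm:angle}.
The upper bound is Theorem~\ref{thm:relative}.
The last statement of the theorem follows from the first, since for $r<Ca$ the relative bound is $(1+o(1))r$.

Suppose that the lower bound fails for some $\varepsilon>0$.
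Then it fails along a sequence of pairs $(a,r)$ with $a$ odd, $r/a\to\infty$ and $r\le a^2-a^{59/30}$.
Necessarily $a\to\infty$, and after passing to a subsequence we may assume that
\[
r/a^2\to\gamma\in[0,1].
\]
We obtain a contradiction by showing that along any such sequence
\begin{equation}
\label{eq:goal}
M_{1/a}(r)-r\ge(1-o(1))\,\frac{r^2}{a^2-r}.
\end{equation}
There are three cases, and each uses different seeds.

\subsection{The case $0<\gamma<1$}

Fix integers $1\le k<n$ with $1-k/n<\gamma$.
Let $\partial$ be the matrix of the simplicial boundary map from the $k$-subsets to the $(k-1)$-subsets of $[n]$:
\[
\partial\{x_1<\dots<x_k\}=\sum_{s=1}^k(-1)^s\,\bigl(\{x_1,\dots,x_k\}\setminus\{x_s\}\bigr).
\]
It has $K=\binom nk$ columns.
Its rank is $\binom{n-1}{k-1}=kK/n$, because the reduced chain complex of a simplex is exact.
Each column has squared length $k$.
Two distinct columns have inner product $\pm1$ if the subsets share $k-1$ elements, and $0$ otherwise.
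Hence $T=\partial^\T\partial-kI$ is a seed with
\[
kI+T\succcurlyeq0,\qquad\nul(kI+T)=(1-k/n)K.
\]
Its nonzero entries form the Johnson graph, which is regular of degree $\delta=k(n-k)$.

Take $L$ from Proposition~\ref{prop:first}.
Let $v$ be the largest integer with $v\equiv1\pmod{K\delta}$ and $v-1\le\delta(L-1)$, so that $v=\delta L+O(1)$.
By Theorem~\ref{thm:wilson}, a set of $v$ points can be tiled by copies of $T$.
Each point lies in $(v-1)/\delta\le L-1$ copies, and the nullities of the copies add up to
\[
\Bigl(1-\frac kn\Bigr)\frac{v(v-1)}{\delta}=\Bigl(1-\frac kn+o(1)\Bigr)vL.
\]
Proposition~\ref{prop:first} gives an equiangular set with angle $1/a$ of size
\[
vL=\Bigl(\frac{n-k}{k}+o(1)\Bigr)a^2.
\]
Its rank is at most $(k/n+o(1))vL=(1-k/n+o(1))a^2$, which is eventually smaller than $r$.
Since $1-k/n$ can be taken arbitrarily close to $\gamma$, we get
\[
M_{1/a}(r)\ge\Bigl(\frac{\gamma}{1-\gamma}-o(1)\Bigr)a^2 .
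\]
Subtracting $r=(\gamma+o(1))a^2$ gives~\eqref{eq:goal}.

\medskip
\noindent{\bf Example.}
For $k=2$ and $n=5$, the columns of $\partial$ are the ten positive roots of $A_4$, up to sign.
For every large odd $a$ they produce $(\frac32+o(1))a^2$ lines with angle $1/a$ in dimension $(\frac35+o(1))a^2$.

\subsection{The case $\gamma=1$}

Put $\rho=a^2/(a^2-r)$.
Then $\rho\to\infty$ and $\rho\le a^{1/30}$.
Fix $0<\eta<1$, and choose a prime $K=(1-\eta+o(1))\rho$.
Since $K$ grows with $a$, we replace Wilson's theorem by an explicit design.

Take $L$ from Proposition~\ref{prop:first} with $k=1$.
Let $\mu=K^3+K^2+K+2$, and let $q$ be the largest prime not exceeding $L/\mu$.
We have $\mu=O(a^{1/10})$, so Theorem~\ref{thm:bhp} gives $q=(1-O(a^{-2/5}))L/\mu$.
In particular $q>K$ and
\begin{equation}
\label{eq:q}
(\mu-1)q=\bigl(1-O(K^{-3})\bigr)L.
\end{equation}

Let $P=\F_K^4\times\F_q$ and $v=|P|=K^4q$.
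For $s\in[4]$, consider the abelian group $R_s=\F_K^{4-s}\times\F_q$.
For $u\in\F_K^{s-1}$ and $z,z'\in R_s$, form the block
\[
\{(u,\ c,\ z+cz'):c=0,1,\dots,K-1\}\subset P.
\]
Any two points of this block first differ in coordinate $s$.
Multiplication by a nonzero integer of absolute value less than $K$ is a bijection of $R_s$.
It follows that two points which first differ in coordinate $s\le4$ lie in exactly one block.
We cover each of the remaining pairs by a block of size $2$.
Every point now lies in $\sum_s|R_s|=(\mu-1)q$ blocks of size $K$ and in $q-1$ blocks of size $2$.
The total is $\mu q-1\le L-1$.

On each block we place the seed $T=J-I$.
Then $I+T=J\succcurlyeq0$, with nullity $K-1$ for a block of size $K$.
By~\eqref{eq:q}, the nullities add up to at least
\[
\frac{v(\mu-1)q}{K}(K-1)=\Bigl(1-\frac1K-O(K^{-3})\Bigr)vL.
\]
Since $a^{-1/10}\le K^{-3}$, Proposition~\ref{prop:first} gives an equiangular set with angle $1/a$, of size $vL$, and of rank at most $(K^{-1}+O(K^{-3}))vL$.
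From $(K-1)\mu=K^4+K-2\ge K^4$ we get $v\le(K-1)L$.
So the rank is at most
\[
\Bigl(1-\frac1K+O(K^{-2})\Bigr)a^2 .
\]
This is eventually smaller than $r=(1-1/\rho)a^2$, because $1/K-1/\rho=(\eta+o(1))/K$.
The size of the set is
\[
vL=(1+o(1))Ka^2=(1-\eta+o(1))\rho a^2.
\]
Here $r=o(\rho a^2)$ and $r^2/(a^2-r)\le\rho a^2$.
As $\eta$ was arbitrary, \eqref{eq:goal} follows.

\subsection{The case $\gamma=0$}

Fix a positive integer $k$ and take $L$ from Proposition~\ref{prop:second}.
Let $v_0$ be the largest integer with $v_0\equiv1\pmod{k(k+1)}$ and $v_0L\le r$.
Then $v_0=(1+o(1))kr/a$ tends to infinity.
By Theorem~\ref{thm:wilson}, the complete graph on a set $P_0$ of $v_0$ points decomposes into
\[
\nu=\frac{v_0(v_0-1)}{k(k+1)}=\Bigl(\frac{k}{k+1}+o(1)\Bigr)\frac{r^2}{a^2}
\]
cliques of size $k+1$.
On each clique we place the seed $T=I-J$.
Then $kI+T=(k+1)I-J$ is positive semidefinite with nullity $1$.

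Enlarge $P_0$ to a set $P$ of $\lceil(r+\nu)/L\rceil$ points, and cover each new pair by the seed $J-I$ of order $2$.
Since $\nu=o(r)$ and $r=o(a^2)$, we have $|P|=o(L)$.
Proposition~\ref{prop:second} gives a Seidel matrix $S$ such that $aI+S\succcurlyeq0$ has $\nu$ independent kernel vectors supported on $P_0\times[L]$.

As $v_0L\le r+\nu\le|P|L$, we can pass to a principal submatrix of order $r+\nu$ whose index set contains $P_0\times[L]$.
It is positive semidefinite and retains these kernel vectors, so its rank is at most $r$.
Therefore $M_{1/a}(r)-r\ge\nu$.
Since $k$ was arbitrary, we obtain~\eqref{eq:goal}.
This completes the proof of Theorem~\ref{thm:angle}. \qed

\section{Maximum equiangular sets of a given rank}
\label{sec:rank}

De Caen's sets come from mutually unbiased bases by adding one new coordinate for each basis~\cite{dC,JW,GKMS}.
We place several differently indexed copies of these bases side by side, with weights read from a binary tree.
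For two vectors from different bases, exactly one leaf of the tree will contribute to the inner product.

\subsection{Shifted mutually unbiased bases}

Let $m=2t-1$, $q=2^m$ and $F=\F_q$.
Put $\psi(x)=(-1)^{\Tr x}$, where $\Tr$ is the trace from $F$ to $\F_2$.
The field $F$ has a self-dual basis over $\F_2$~\cite{SL}.
We use it to identify $F$ with $\F_2^m$, so that $\Tr(xy)$ is the usual dot product.
Let $\wt(x)$ be the Hamming weight and put $f(x)=\ii^{\wt(x)}$, where $\ii=\sqrt{-1}$. Then
\begin{equation}
\label{eq:f}
f(x+y)=f(x)f(y)\psi(xy),\qquad\sum_{x\in F}f(x)=(1+\ii)^m.
\end{equation}
For $u,b,e\in F$ define $\varphi^e_{u,b}\in\C^F$ by
\[
\varphi^e_{u,b}(x)=f(ux)\,\psi\bigl((b+ue)x\bigr).
\]
For fixed $e$ these are the mutually unbiased bases of the $\mathbb Z_4$-Kerdock code~\cite{CCKS}, one basis for each $u$.
We need to know how their Hermitian products $(\varphi,\varphi')=\sum_x\varphi(x)\overline{\varphi'(x)}$ depend on $e$.

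\begin{lem}
\label{lem:mub}
The product $(\varphi^e_{u,b},\varphi^e_{u,b'})$ is $q$ if $b=b'$, and $0$ otherwise.
If $u\ne u'$, then
\[
(\varphi^e_{u,b},\varphi^e_{u',b'})=(1+\ii)^m\,\overline{f(y+e)},
\]
where $y\in F$ depends on $u,b,u',b'$ but not on $e$.
\end{lem}

\begin{proof}
The first statement is the orthogonality of characters.
For the second, let $d=u+u'$ and $y=(b+b'+\sqrt{du'})/d$.
By~\eqref{eq:f} and the identity $\Tr(z^2)=\Tr z$,
\[
f(ux)\overline{f(u'x)}=f(dx)\,\psi(du'x^2)=f(dx)\,\psi(\sqrt{du'}\,x).
\]
After the substitution $z=dx$, the product becomes
\[
\sum_{z\in F}f(z)\,\psi\bigl((y+e)z\bigr)=\overline{f(y+e)}\sum_{z\in F}f(z+y+e)=(1+\ii)^m\,\overline{f(y+e)}.\qedhere
\]
\end{proof}

\subsection{Equiangular sets from binary trees}

\begin{defn}
A \emph{tree} is a finite set $\cT$ of binary words such that every infinite binary sequence has exactly one prefix in $\cT$.
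Writing $|w|$ for the length of a word $w$, we put
\[
\kappa=|\cT|,\qquad j_0=\min_{w\in\cT}|w|,\qquad D=\sum_{w\in\cT}2^{|w|},\qquad D_+=\sum_{w\in\cT,\ 2^{|w|}<\kappa}2^{|w|}.
\]
\end{defn}

Fix a tree whose words have length at most $t-1$. For $w=w_1\cdots w_j\in\cT$ let
\[
E_w=\{e\in\F_2^m:\ e_{2s-1}+e_{2s}=w_s\text{ for }s\le j,\ \ e_s=0\text{ for }s>2j\}.
\]
Then $|E_w|=2^{|w|}$.
Two words of $\cT$ differ in a position that belongs to both of them.
So the sets $E_w$ are disjoint, and their union $E$ has $D$ elements.
For $\lambda\in\F_2^{j_0}$ put $\chi_\lambda(e)=(-1)^{\sum_{s\le j_0}\lambda_se_{2s}}$.

\begin{lem}
\label{lem:tree}
For all $y\in F$ and $\lambda\in\F_2^{j_0}$,
\[
\sum_{w\in\cT}2^{-|w|}\sum_{e\in E_w}\chi_\lambda(e)\,\overline{f(y+e)}\in\{\pm1,\pm\ii\}.
\]
\end{lem}

\begin{proof}
Set $\lambda_s=0$ for $s>j_0$.
The inner sum factors over the coordinates.
The coordinates beyond $2|w|$ contribute a power of $\ii$.
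For $s\le|w|$, the pair of coordinates $2s-1,2s$ contributes a sum of two terms, one for each value of $e_{2s}$.

If $y_{2s-1}+y_{2s}+w_s=1$, this pair of coordinates of $y+e$ runs over $01$ and $10$, and the contribution is $\pm\ii(1+(-1)^{\lambda_s})$.
Otherwise it runs over $00$ and $11$, and the contribution is $\pm(1-(-1)^{\lambda_s})$.
So the contribution is twice a power of $\ii$ when $w_s=y_{2s-1}+y_{2s}+\lambda_s+1$, and it is zero in the other case.

Hence the term of $w$ is a power of $\ii$ if $w$ is a prefix of the word $(y_{2s-1}+y_{2s}+\lambda_s+1)_{s=1}^{t-1}$, and it vanishes otherwise.
Exactly one word of $\cT$ is such a prefix.
\end{proof}

\begin{prop}
\label{prop:tree}
Let $\cT$ be a tree whose words have length at most $t-1$, and let $q=2^{2t-1}$.
There is an equiangular set $X$ with angle $1/(\kappa2^t+1)$ such that
\[
|X|=2^{j_0+1}q^2,\qquad2D(q-1)\le\rank X\le(2D+1)q.
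\]
Moreover, for every integer $n$ with $0\le n\le2D_+q$, the set $X$ extends to an equiangular set of rank $\rank X+n$.
\end{prop}

\begin{proof}
We work in $(\C^F)^E\oplus\R^F$, and use the real part of the Hermitian product on the first summand.
This is a Euclidean space of dimension $(2D+1)q$.
For $e\in E_w$ put $c_e=2^{-(t-1+|w|)/2}$.
Let $X$ consist of the vectors
\[
x_{u,b,\lambda,\omega}=\Bigl(\bigl(\omega\,c_e\,\chi_\lambda(e)\,\varphi^e_{u,b}\bigr)_{e\in E},\ \mathbf e_u\Bigr),
\qquad u,b\in F,\quad\lambda\in\F_2^{j_0},\quad\omega\in\{1,\ii\}.
\]
Each has squared length $q\sum_ec_e^2+1=\kappa2^t+1$.

Consider two different index tuples $(u,b,\lambda,\omega)$ and $(u',b',\lambda',\omega')$.
Suppose first that $u\ne u'$.
By Lemma~\ref{lem:mub} the inner product is the real part of
\[
\omega\overline{\omega'}\,\frac{(1+\ii)^m}{2^{t-1}}\sum_{w\in\cT}2^{-|w|}\sum_{e\in E_w}\chi_{\lambda+\lambda'}(e)\,\overline{f(y+e)}.
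\]
Since $(1+\ii)^m=(2\ii)^{t-1}(1+\ii)$, Lemma~\ref{lem:tree} shows that this number is $1+\ii$ times a power of $\ii$.
Its real part is $\pm1$.

Now suppose that $u=u'$, so that the summand $\R^F$ contributes $1$.
The first summand contributes $0$ if $b\ne b'$. If $b=b'$, it contributes
\[
q\operatorname{Re}(\omega\overline{\omega'})\sum_{e\in E}c_e^2\,\chi_{\lambda+\lambda'}(e).
\]
This is zero when $\omega\ne\omega'$.
It is also zero when $\lambda\ne\lambda'$, because then $\chi_{\lambda+\lambda'}$ has sum zero on every $E_w$, as $|w|\ge j_0$.
So the inner product is $1$.
We conclude that $X$ is equiangular and has the stated size.

Next we bound the rank from below.
Because $\omega$ takes the values $1$ and $\ii$, the projection of the span of $X$ to $(\C^F)^E$ contains the complex span of the vectors $(c_e\varphi^e_{u,b})_{e\in E}$.
Let $(g_e)_{e\in E}$ be orthogonal to all of these for the Hermitian product. Then
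\[
\sum_{x\in F}\psi(bx)f(ux)\sum_{e\in E}c_e\,\overline{g_e(x)}\,\psi(uex)=0\qquad\text{for all }u,b\in F.
\]
By Fourier inversion in $b$, the inner sum vanishes for all $u$ and $x$.
For $x\ne0$ the characters $u\mapsto\psi(uex)$, $e\in E$, are distinct, so $g_e(x)=0$ for every $e$.
Thus the complex span has codimension at most $D$, and $\rank X\ge2D(q-1)$.

It remains to extend $X$.
Take $w\in\cT$ with $2^{|w|}<\kappa$, together with $e\in E_w$, $x\in F$ and $\theta\in\{1+\ii,1-\ii\}$.
There are $2D_+q$ such choices.
For each of them we form a vector with the following three nonzero coordinates:
\begin{itemize}
\item the value $\theta/c_e$ in the complex coordinate $(e,x)$;
\item the value $1$ in a new real coordinate, shared by all these vectors;
\item the value $\sqrt{2^t(\kappa-2^{|w|})}$ in a new real coordinate, used by this vector only.
\end{itemize}
Its squared length is $2^{t+|w|}+1+2^t(\kappa-2^{|w|})=\kappa2^t+1$.
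The $(e,x)$ coordinate of any vector in $X$ is $c_e$ times a power of $\ii$, so the new vector has inner product $\pm1$ with it.
Two new vectors have inner product $1$, since $1+\ii$ and $1-\ii$ are orthogonal in the real plane $\C$.
So we may add any $n$ of the new vectors to $X$.
Each of them has a coordinate of its own and therefore raises the rank by exactly one.
\end{proof}

\noindent{\bf Example.}
The tree that consists of the empty word gives $2q^2$ lines with angle $1/(2^t+1)$, which are de Caen's parameters.
Here $D_+=0$, so the proposition provides no extension.
The tree $\{0,10,11\}$ gives $16^t$ lines with angle $1/(3\cdot2^t+1)$ in dimension $\frac{21}2\cdot4^t$, for every $t\ge3$.

\subsection{Choosing the trees}

By Kraft's inequality in its equality case, a tree with word lengths $j_1,\dots,j_\kappa$ exists if and only if $\sum_s2^{-j_s}=1$.

\begin{proof}[Proof of Theorem~\ref{thm:kappa}]
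Let $2^j\le\kappa<2^{j+1}$.
Take a tree with $2^{j+1}-\kappa$ words of length $j$ and $2(\kappa-2^j)$ words of length $j+1$.
It has $\kappa$ words, and $j+1\le t-1$ because $2^t\ge4\kappa$. Also
\[
D=3\kappa2^j-2\cdot4^j\le\tfrac98\kappa^2.
\]
Proposition~\ref{prop:tree} gives a set of size $2^{j+1}q^2\ge\kappa16^t/4=(a-1)^4/(4\kappa^3)$.
Its rank is at most $(D+\frac12)4^t\le2a^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Choose $t\ge7$ so that $q=2^{2t-1}$ satisfies $177q\le r<708q$.
We use six trees.
Each has seven words of length $3$, and the lengths of its other words are listed in Table~\ref{tb:trees}.
In every row the listed lengths $j$ satisfy $\sum2^{-j}=1/8$, so the trees exist.

\begin{table}[h]
\centering
\caption{Six trees and the ranks that they cover}
\label{tb:trees}
\begin{tabular}{l|cc|c}
other word lengths & $\kappa$ & $D$ & ranks covered\\ \hline
$4,4$ & $9$ & $88$ & $[177q,\ 287q]$\\
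$4,5,5$ & $10$ & $136$ & $[273q,\ 383q]$\\
$5,5,5,5$ & $11$ & $184$ & $[369q,\ 479q]$\\
$4,5,6,6$ & $11$ & $232$ & $[465q,\ 575q]$\\
$5,5,5,6,6$ & $12$ & $280$ & $[561q,\ 671q]$\\
$4,6,6,6,6$ & $12$ & $328$ & $[657q,\ 767q]$
\end{tabular}
\end{table}

All words have length at most $6\le t-1$.
In each case $j_0=3$, $D_+=56$ and $2D\le q$.
By Proposition~\ref{prop:tree}, every integer between $(2D+1)q$ and $2D(q-1)+112q$ is the rank of an equiangular set of size at least $16q^2$.
This range contains the interval $[(2D+1)q,(2D+111)q]$ shown in the table.
The six intervals cover $[177q,708q]$, and therefore
\[
M^*(r)\ge16q^2\ge16\,(r/708)^2=(r/177)^2.
\]
Together with Gerzon's bound, and the trivial bound $M^*(r)\ge r$ for small $r$, this gives $M^*(r)=\Theta(r^2)$.
\end{proof}

\section{Closing remarks}
\label{sec:closing}

We have not optimized the exponent $59/30$ or the constant $177$.
The sets of Section~\ref{sec:rank} do not improve de Caen's constant $2/9$, and the asymptotic value of $M(r)$ remains unknown.

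For $a=3$ and $a=5$, the function $M_{1/a}(r)$ stays at the values $28$ and $276$ for a long time before it starts to grow linearly.
By~\eqref{eq:balla}, the corresponding level for a general odd $a$ is $O(a^4)$.
Balla~\cite{Ba} observed that this order is reached in dimension $O(a^3)$ when $(a+1)/2$ is a prime power.
Adding parallel classes, as in Proposition~\ref{prop:first}, carries his observation over to all odd $a$ at some cost in the dimension.

\begin{prop}
\label{prop:plateau}
For odd $a\to\infty$, there are $(\frac1{16}-o(1))a^4$ equiangular lines with angle $1/a$ in dimension $O(a^{3.525})$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:bhp} we can write $a=2q-1+2g$ with $q$ prime and $0\le g=O(a^{0.525})$.
Let $A$ be the adjacency matrix of the graph on $\F_q^4$ in which two distinct points are joined if an elliptic quadratic form vanishes on their difference.
This graph has degree $d=(q^2+1)(q-1)$.
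Its other eigenvalues are $q-1$ and $-(q^2-q+1)$, and the latter has multiplicity $d$~\cite{BvM}.
Hence $G=(2q-1)I+(J-I-2A)$ is positive semidefinite of rank $d+1\le q^3$.

Choose $g$ of the $q^2+1$ singular directions.
For each of them, add to $G$ twice the direct sum of the all-one matrices on the $q^3$ lines in that direction.
Each addition raises the diagonal by $2$, changes some entries from $-1$ to $1$, keeps the matrix positive semidefinite, and raises the rank by at most $q^3$.
\end{proof}

By Theorem~\ref{thm:angle}, Proposition~\ref{prop:plateau} and~\eqref{eq:balla}, the order of $M_{1/a}(r)$ is now known for every odd $a$, except when $r$ lies between $a^2-a^{59/30}$ and a constant multiple of $a^{3.525}$.
Theorem~\ref{thm:kappa} covers all $r\ge2a^2$ when the odd part of $a-1$ is bounded.
We do not know whether $M_{1/a}(2a^2)$ has order $a^4$ for all odd $a$, or whether its order depends on the power of $2$ that divides $a-1$.

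Below $a^2$, our proof is limited by the gaps between known orders of Hadamard matrices and of designs.
We expect that this limitation is not essential.

\begin{conj}
For every fixed $\eta>0$, Theorem~\ref{thm:angle} remains true when $a^{59/30}$ is replaced by $a^{1+\eta}$.
\end{conj}

\begin{thebibliography}{JTYZZ21}

\bibitem[BHP01]{BHP} R.~C. Baker, G.~Harman, and J.~Pintz, \emph{The difference between consecutive primes, II}, Proc. London Math. Soc. (3) \textbf{83} (2001), 532--562.

\bibitem[Bal21]{Ba} I.~Balla, \emph{Equiangular lines via matrix projection}, arXiv:2110.15842.

\bibitem[BB24]{BB} I.~Balla and M.~Buci\'c, \emph{Equiangular lines via improved eigenvalue multiplicity}, arXiv:2409.16219.

\bibitem[BVM22]{BvM} A.~E. Brouwer and H.~Van Maldeghem, \emph{Strongly regular graphs}, Cambridge University Press, 2022.

\bibitem[CCKS97]{CCKS} A.~R. Calderbank, P.~J. Cameron, W.~M. Kantor, and J.~J. Seidel, \emph{$\mathbb Z_4$-Kerdock codes, orthogonal spreads, and extremal Euclidean line-sets}, Proc. London Math. Soc. (3) \textbf{75} (1997), 436--480.

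\bibitem[CKLY22]{CKLY} M.-Y. Cao, J.~H. Koolen, Y.-C.~R. Lin, and W.-H. Yu, \emph{The Lemmens-Seidel conjecture and forbidden subgraphs}, J. Combin. Theory Ser. A \textbf{185} (2022), 105538.

\bibitem[Cra95]{Cr} R.~Craigen, \emph{Signed groups, sequences, and the asymptotic existence of Hadamard matrices}, J. Combin. Theory Ser. A \textbf{71} (1995), 241--254.

\bibitem[dC00]{dC} D.~de Caen, \emph{Large equiangular sets of lines in Euclidean space}, Electron. J. Combin. \textbf{7} (2000), R55.

\bibitem[dLG01]{dLG} W.~de Launey and D.~M. Gordon, \emph{A comment on the Hadamard conjecture}, J. Combin. Theory Ser. A \textbf{95} (2001), 180--184.

\bibitem[DLY26]{DLY} V.~Djaljapayan, Z.-Q. Liao, and W.-H. Yu, \emph{Real equiangular lines in dimensions 18--20 and sharp fixed-angle bounds}, arXiv:2611.34855.

\bibitem[FJ19]{FJ} M.~Fickus and J.~Jasper, \emph{Equiangular tight frames from group divisible designs}, Des. Codes Cryptogr. \textbf{87} (2019), 1673--1697.

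\bibitem[FMT12]{FMT} M.~Fickus, D.~G. Mixon, and J.~C. Tremain, \emph{Steiner equiangular tight frames}, Linear Algebra Appl. \textbf{436} (2012), 1014--1027.

\bibitem[GY18]{GY} A.~Glazyrin and W.-H. Yu, \emph{Upper bounds for $s$-distance sets and equiangular lines}, Adv. Math. \textbf{330} (2018), 810--833.

\bibitem[GS70]{GS} J.-M. Goethals and J.~J. Seidel, \emph{Strongly regular graphs derived from combinatorial designs}, Canad. J. Math. \textbf{22} (1970), 597--614.

\bibitem[GKMS16]{GKMS} G.~Greaves, J.~H. Koolen, A.~Munemasa, and F.~Sz\"oll\H{o}si, \emph{Equiangular lines in Euclidean spaces}, J. Combin. Theory Ser. A \textbf{138} (2016), 208--235.

\bibitem[JW15]{JW} J.~Jedwab and A.~Wiebe, \emph{Large sets of complex and real equiangular lines}, J. Combin. Theory Ser. A \textbf{134} (2015), 98--102.

\bibitem[JTYZZ21]{JTYZZ} Z.~Jiang, J.~Tidor, Y.~Yao, S.~Zhang, and Y.~Zhao, \emph{Equiangular lines with a fixed angle}, Ann. of Math. (2) \textbf{194} (2021), 729--743.

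\bibitem[LS73]{LS} P.~W.~H. Lemmens and J.~J. Seidel, \emph{Equiangular lines}, J. Algebra \textbf{24} (1973), 494--512.

\bibitem[LY20]{LY} Y.-C.~R. Lin and W.-H. Yu, \emph{Equiangular lines and the Lemmens-Seidel conjecture}, Discrete Math. \textbf{343} (2020), 111667.

\bibitem[SL80]{SL} G.~Seroussi and A.~Lempel, \emph{Factorization of symmetric matrices and trace-orthogonal bases in finite fields}, SIAM J. Comput. \textbf{9} (1980), 758--767.

\bibitem[vLS66]{vLS} J.~H. van Lint and J.~J. Seidel, \emph{Equilateral point sets in elliptic geometry}, Indag. Math. \textbf{28} (1966), 335--348.

\bibitem[Wil76]{Wi} R.~M. Wilson, \emph{Decompositions of complete graphs into subgraphs isomorphic to a given graph}, Congr. Numer. \textbf{15} (1976), 647--659.

\bibitem[Yos22]{Yo} K.~Yoshino, \emph{The Lemmens-Seidel conjecture for base size $5$}, preprint, 2022.

\end{thebibliography}

\end{document}
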